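# Exact fillings of branched double covers from a single braid word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etnyre and Golla determined the algebraic topology of the exact fillings of the double covers of S³ branched over 21 transverse knots. We give a simpler proof. After its negative letters are deleted, each braid is conjugate to a subword of the standard word for the full twist on six strands. This gives a cap made of Weinstein handles and one disc bundle, and the Calabi–Yau condition follows from the adjunction formula for the zero section.

## 1. The theorem and what is new

For a transverse knot K in (S³, ξ_std), let (Σ(K), ξ_K) be its contact double branched cover. It is a rational homology sphere with |H₁| = det K. Homology is integral, E₈ is negative definite, and H is the hyperbolic form. The following is the main result of Etnyre and Golla [EG, Theorem 1.15].

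**Theorem 1.** *Let K be the transverse closure of a braid in the table of Section 2. Then ξ_K is Stein fillable. Every exact filling N of (Σ(K), ξ_K) is spin, and:*

1. *for 12n₂₄₂, H₁(N) = 0 and Q_N ≅ E₈ ⊕ H;*
2. *for 10₁₂₄, 12n₂₉₂ and 12n₄₇₃, H₁(N) = 0 and Q_N ≅ E₈;*
3. *for m(12n₁₂₁), H₁(N) = 0 and Q_N ≅ H;*
4. *for m(12n₃₁₈), N is an integral homology ball;*
5. *for the other fifteen knots, N is a rational homology ball.*

The table is that of [EG], with one misprint corrected (see the remark after it).

**Previous work.** The proof in [EG] first develops relative symplectic cobordisms between transverse links. It joins each knot to the link of a singularity of a plane curve, by a separate chain of braid relations, crossing changes and Markov moves. This produces a symplectic sextic in CP². The solution of the symplectic isotopy problem in degree six then identifies the branched double cover with a K3 surface.

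The last step is the Calabi–Yau cap argument of Li–Mak–Yasui [LMY] and Sivek–Van Horn-Morris [SV]. Li and Zhang [LZ] treat many more links by the same route, quoting the constructions of [EG]. I know of no other proof of Theorem 1.

**What is new.** The proof below makes two simplifications.

- The knot-by-knot cobordisms are replaced by a subword test against one fixed word.
- The cap is built directly from the open book. We need not embed it in a K3 surface or compute its Chern class beforehand.

Relative cobordisms, singular plane curves, branched covers of symplectic 4-manifolds and the symplectic isotopy theorem all drop out. No pseudoholomorphic curves are used. As in [EG], we use general Seiberg–Witten results on closed 4-manifolds, stated as (E) and (F) below.

The strategy of capping a filling to get a homology K3 surface is due to [LMY] and [SV]. Caps coming from factorizations of a boundary multitwist also appear in [LMY].

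Section 5 applies the subword idea to reprove the existence of projective hats [EG, Theorem 1.3]. It is independent of the proof of Theorem 1.

## 2. The subword test

A *band* in the braid group Bₙ is a conjugate of a generator σᵢ. Write α ≤ β if α⁻¹β is a product of bands. Thus 1 ≤ β means that β is quasipositive. The relation ≤ is transitive and invariant under conjugation. Since uσᵢv = uv·(v⁻¹σᵢv),

> inserting a positive letter in a word, or deleting a negative one, increases the braid.

Let e(β) be the exponent sum of β ∈ Bₙ, and put r = e(β) − n + 1. For n ≤ 6 regard Bₙ as a subgroup of B₆, and let Δ² ∈ B₆ be the full twist. We prove the following in Section 4.

**Theorem 2.** *Let β ∈ Bₙ, with 3 ≤ n ≤ 6, be a quasipositive braid whose closure is a knot K. Suppose that β ≤ Δ² in B₆, and that either r = 0, or det K = 1 and r ∈ {2, 8, 10}.*

*Then ξ_K is Stein fillable, and every exact filling N has c₁ = 0, b₁ = b₃ = 0 and b₂ = r. If det K = 1, then H₁(N) = H₃(N) = 0, the group H₂(N) is free, and Q_N is 0, H, E₈ or E₈ ⊕ H for r = 0, 2, 8 or 10 respectively.*

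Write x, y, z, w, v for σ₁, …, σ₅, and use capitals for inverses. The standard word for the full twist has five blocks:

Δ² = (xx)(yxxy)(zyxxyz)(wzyxxyzw)(vwzyxxyzwv).

Let β⁺ be the word β with its negative letters deleted. A subword need not consist of consecutive letters. If a conjugate of β⁺ is a subword of the word above, then β ≤ β⁺ ≤ Δ², because Δ² is central.

The last column of the table cuts β⁺ into pieces so that **the k-th piece is a subword of the k-th block**. A dash is an empty piece. A star means that β⁺ was first rotated cyclically. In the first row we also exchange x and y, which is conjugation by xyx.

In each row n is the least number of strands on which the word makes sense. The square brackets only record quasipositivity: deleting the bracketed letters leaves the trivial braid.

| K | r | β | β⁺ inside Δ² |
|---|---|---|---|
| 12n₂₄₂ | 10 | `[xy²x²y⁷]` | `xx/yxxy/yxx/xx/x` ∗ |
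| 10₁₂₄ | 8 | `[(xy)⁵]` | `x/yxy/xy/xy/xy` |
| 12n₂₉₂ | 8 | `[xy²x³y]Z[y²xz]z` | `xx/yy/yxz/zxy/yx` ∗ |
| 12n₄₇₃ | 8 | `[xy⁴z²y²]y[x]Y[z]` | `x/yy/yyz/zyy/yxz` |
| m(12n₁₂₁) | 2 | `x[y]X²y[z]Yx[y]y[z²]Y` | `x/yy/zxy/yz/z` |
| m(12n₃₁₈) | 0 | `xyzXzY²xYzyxY` | `x/y/zz/xz/yx` |
| m(8₂₀) | 0 | `x³[y]X³[y]` | `xx/xy/y` |
| m(9₄₆) | 0 | `[x]YxY[z]yXy[z]` | `xx/–/zyyz` |
| 10₁₄₀ | 0 | `X³[y]x³y[z]Y[z]` | `–/yxx/xyz/z` |
| m(10₁₅₅) | 0 | `x³yX²yX²y` | `xx/xy/yy` |
| m(11n₅₀) | 0 | `x²yXyzYxY²z` | `xx/yy/zxz` |
| m(11n₁₃₂) | 0 | `X²yxzYxYzy²` | `–/yx/zxz/yy` |
| 11n₁₃₉ | 0 | `x[xy]XzYz[w]ZyZ[w]` | `xx/y/zz/wyw` |
| m(11n₁₇₂) | 0 | `xyXyxzYxY²z` | `x/yy/xz/xz` |
| m(12n₁₄₅) | 0 | `wZyZyX²wyzYzyx` | `–/–/zyx/wyyw/yz` ∗ |
| m(12n₃₉₃) | 0 | `yZwZyX²Zywz²yx` | `–/y/y/wzz/yxyw` ∗ |
| 12n₅₈₂ | 0 | `[x]Y[x]yzwY[w]z[y]ZWyZ` | `xx/y/z/ww/zyy` |
| 12n₇₀₈ | 0 | `[x]Y³xY[x]yXy³` | `xx/xy/yy/y` |
| m(12n₇₂₁) | 0 | `Y⁵x⁴y²x` | `xx/xxy/yx` |
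| m(12n₇₆₈) | 0 | `Z²y²[z]Y²z²y[x]Y[x]` | `–/yy/zz/zyxx` |
| 12n₈₃₈ | 0 | `[x]yZ[w]X[y]zxYW[z]w` | `x/y/–/wyz/xzw` |

As in [EG], we take from the knot tables [KI] that the first six knots have determinant 1. Quasipositivity is also quoted from the tables in [EG]. Here it is shown by the brackets, and by the appendix for the eight unbracketed rows. So every row satisfies the hypotheses of Theorem 2, and **Theorem 2 implies Theorem 1**.

**Remark (a misprint).** For m(12n₃₉₃), the arXiv version of [EG] prints `yZwZyX²zywz²yx`. The closure of this word has self-linking number 1. By the slice–Bennequin inequality it is not slice, whereas m(12n₃₉₃) is.

I have changed the first z to Z, which gives a quasipositive braid with slice closure. I take this to be the intended word, but have not compared it with the entry in [KI]. The subword test does not depend on which sign was misprinted. The printed word itself passes, as `–/y/zy/wzz/yxyw` ∗, and hence so does every word obtained from it by inverting positive letters.

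## 3. Standard facts

Let Fₙ be the double cover of the disc branched at n ≥ 3 points, so that χ(Fₙ) = 2 − n. The surface Fₙ₊₁ is Fₙ with a 1-handle attached. The surface F₆ has genus two and two boundary components.

**(A)** The contact double cover branched over the closure of β ∈ Bₙ is supported by the open book with page Fₙ and monodromy the lift of β. A band lifts to a right-handed Dehn twist about a nonseparating curve [HKP]. By the chain relation, Δ² lifts to the product τ of the two boundary twists of F₆.

**(B)** Attaching a 1-handle to the page of an open book is realized by a Weinstein 1-handle. Composing the monodromy with a right-handed twist about a nonseparating curve is realized by a Weinstein 2-handle. These attachments take exact fillings to exact fillings. If the monodromy is a product of such twists, the corresponding Lefschetz fibration over the disc is a Stein filling [AO, E, LP].

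**(C)** The contact manifold supported by (F₆, τ) is the concave boundary of a symplectic disc bundle D. Its zero section S is symplectic, of genus two, with S·S = 2. This is the usual open book of a prequantization bundle; see [G, Theorem 1.1] for a graph with one vertex.

**(D)** A genus-two Lefschetz fibration over S² with k vanishing cycles, all nonseparating, has signature −3k/5 [M].

**(E)** If a closed symplectic 4-manifold has b⁺ ≥ 2 and c₁·[ω] = 0, then c₁ = 0 in integral cohomology [T].

**(F)** A closed symplectic 4-manifold with c₁ = 0 has b⁺ ≤ 3 ([Ba, Corollary 1.2], [L]).

## 4. Proof of Theorem 2

**Lemma.** *Let (M, ω) be a closed connected symplectic 4-manifold with b⁺ ≥ 2 and b⁻ ≥ 4. Suppose that ω is exact on the complement of a connected symplectic surface S of genus two with S·S = 2. Then c₁(M) = 0, H₁(M) = 0 and (b⁺, b⁻) = (3, 19).*

*Proof.* The class [ω] comes from H²(M, M∖S; ℝ), which is spanned by the Thom class. So [ω] is a multiple of the Poincaré dual of S. By adjunction, c₁·S = χ(S) + S·S = 0. Hence c₁·[ω] = 0, and c₁ = 0 by (E). In particular M is spin.

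The rest is the standard count, as in [Ba]. The identity 2χ + 3σ = c₁² = 0 and (F) give

σ = −4(1 + b⁺ − b₁) ≥ −16.

Also σ < 0, since b⁺ ≤ 3 < b⁻. Rokhlin's theorem gives σ = −16, so b⁺ = 3 and b⁻ = 19.

A connected k-fold cover of M is symplectic with c₁ = 0 and has signature −16k. The same inequality forces k = 1. Thus H₁(M) has no nontrivial finite quotient, and so it vanishes. ∎

Write Σ = Σ(K).

**Step 1: the cap.** Start with the open book of Σ given by (A). Enlarge its page to F₆, and compose the monodromy with the lifts of the bands in a factorization of β⁻¹Δ². By (B), this gives a Weinstein cobordism V from Σ to the open book (F₆, τ). By (C), C = V ∪ D is a cap for Σ.

Let N be any exact filling of Σ. After the usual rescaling and insertion of collars, M = N ∪ C is a closed symplectic manifold. Its form is exact on N ∪ V, which is a deformation retract of M∖S. Since Σ is a rational homology sphere,

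b^±(M) = b^±(N) + b^±(C).  (1)

So the Lemma applies to M as soon as b⁺(M) ≥ 2 and b⁻(M) ≥ 4. When it does, we obtain the following.

- We have c₁(N) = 0, so N is spin.
- By Mayer–Vietoris, H₁(Σ) → H₁(N) is onto. Hence b₁(N) = 0, and H₃(N) ≅ H¹(N, Σ) ⊂ H¹(N) = 0.
- If det K = 1, then H₁(N) = 0, the group H₂(N) ≅ H²(N) is free, and Q_N is even and unimodular.

**Step 2: one filling.** Write β as a product of e(β) bands. By (A) and (B), the corresponding Lefschetz fibration N₀ is a Stein filling of Σ, with χ(N₀) = 2 − n + e(β) = 1 + r.

The union N₀ ∪ V is a Lefschetz fibration over the disc with fibre F₆, total monodromy τ, and e(Δ²) = 30 nonseparating vanishing cycles. Its Euler characteristic is −4 + 30 = 26.

Capping off the fibres and the base gives a genus-two Lefschetz fibration over S², of signature −18 by (D). The added piece is a neighbourhood of a regular fibre and two disjoint sections of square −1. Its form is ⟨2⟩ ⊕ ⟨−1⟩ ⊕ ⟨−1⟩, so σ(N₀ ∪ V) = −17 by Novikov additivity.

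Since χ(D) = −2 and σ(D) = 1, the manifold M₀ = N₀ ∪ C has χ = 24 and σ = −16. Therefore b⁺(M₀) = 3 + b₁(M₀) and b⁻(M₀) = 19 + b₁(M₀), and the Lemma applies to M₀. By Step 1, b₂(N₀) = r and

b⁺(C) = 3 − b⁺(N₀),  b⁻(C) = 19 − b⁻(N₀).  (2)

If r > 0, then det K = 1, so the form of N₀ is even and unimodular. Its signature 2b⁺(N₀) − r is then divisible by 8. Since 0 ≤ b⁺(N₀) ≤ 3 by (2), this determines b⁺(N₀). For r = 0, 2, 8, 10 respectively, we get

(b⁺(N₀), b⁻(N₀)) = (0, 0), (1, 1), (0, 8), (1, 9).  (3)

**Step 3: all fillings.** By (2) and (3), b⁺(C) ≥ 2 and b⁻(C) ≥ 10. So the Lemma applies to N ∪ C for every exact filling N, and all the conclusions of Step 1 hold.

By (1) and (2), b^±(N) = b^±(N₀). The form Q_N is rationally nondegenerate, so b₂(N) = r. If det K = 1, then Q_N is even and unimodular, of one of the types (3). The only such forms are 0, H, E₈ and E₈ ⊕ H. This proves Theorem 2, and with it Theorem 1. ∎

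## 5. Projective hats

The subword idea also gives the existence theorem of [EG] directly. We use Rudolph's braided surfaces [R] and the familiar trick of shrinking the fibre direction (see [KK]).

**Theorem 3** ([EG, Theorems 1.3 and 3.1]). *Every transverse link T in (S³, ξ_std) bounds a symplectic surface in the complement of a Darboux ball in CP². The surface can have any sufficiently large degree.*

*Proof.* By [Be], T is transversely isotopic to the closure of a word β ∈ Bₙ, say of length ℓ. Transverse isotopies extend to contact isotopies, so it suffices to realize T up to transverse isotopy.

Let d > max(n, ℓ). The positive stabilization γ = βσₙ⋯σ_{d−1} ∈ B_d also represents T. The word γ⁺ is a subword of the full twist (σ₁⋯σ_{d−1})^d: use one factor for each letter of β⁺, and the last factor for the tail. So the full twist is γ times a product of bands.

The space of monic degree-d polynomials in t with simple roots has fundamental group B_d, and bands are positive meridians of the discriminant. The factorization therefore gives a smooth family of monic polynomials p_u(t), for u ∈ ℂ with |u| ≥ 1, such that:

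- the roots trace out γ over |u| = 1, and scale linearly with |u| near this circle;
- p_u(t) = t^d − u^d for large |u|;
- the roots are simple except at finitely many points u_j, near each of which p_u(t) is (t − a_j)² − (u − u_j) times a fixed polynomial with simple roots different from a_j.

Extend the surface {p_u(t) = 0} ⊂ ℂ² over 0 < |u| ≤ 1 as a real cone, and add its d points at infinity. Then apply the map (u, t) ↦ (u, εt).

The resulting surface is complex near infinity and over neighbourhoods of the u_j. Elsewhere it is locally a graph t = εf(u), with u, f and df uniformly bounded. For small ε it is therefore symplectic for the Fubini–Study form.

The Liouville field of this form on ℂ² is radial, so it is tangent to the cone. The cone meets the sphere of radius 1/2 in the closed braid γ near the Hopf circle t = 0, and this is the transverse link T. Removing the ball of radius 1/2 leaves the required surface, of degree d. ∎

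## Appendix. Quasipositivity of the eight unbracketed words

For adjacent generators s, t and any integer k we have tᵏ(st) = (st)sᵏ. Each equality below uses this rule and the commutation of distant generators. The sign ∼ is conjugation, and each ≥ deletes the bracketed letters.

- m(10₁₅₅): `x³yX²yX²[y] ≥ x²(xyX²)yX² = x²Y²[x]y²X² ≥ 1`.
- m(11n₅₀): `x²yX(yzY)xY²z = x²yXZyzxY²z ∼ x²(zyZ)XyxzY² = x²Y[z]yXyx[z]Y² ≥ xyxY² = y[x]Y ≥ 1`.
- m(11n₁₃₂): `(X²yx)(zY)xYzy² = (y[x]Y²)(YZy[z])[x]Yzy² ≥ 1`.
- m(11n₁₇₂): `xyX[y]xzYxY²z ≥ x(yzY)xY²z = ZxyxzY²z ∼ xyx[z]Y² ≥ y[x]Y ≥ 1`.
- m(12n₁₄₅): `wZ[y]ZyX²wyz(Yzy)x ≥ wZ²yX²wyz²yZx ∼ wZ²(xyX²)ywz²yZ = wZ²Y²[x]y²wz²[y]Z ≥ wZ²wz = w²[z]W² ≥ 1`.
- m(12n₃₁₈): `xyzXzY²[x]YzyxY ≥ xyXz²(Y³zy)xY = [x]yXz³[y]Z³xY ≥ 1`.
- m(12n₃₉₃): `yZwZ[y]X²Z[y]wz²yx ≥ yZwZ²wz²(X²yx) = yZwZ²wz²y[x]Y² ≥ yZwZ²wz²Y ∼ wZ²wz = w²[z]W² ≥ 1`.
- m(12n₇₂₁): `Y⁵x⁴y²x ∼ x⁴y(yxY⁵) = x⁴[y]X⁵[y]x ≥ 1`.
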